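\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sRL}{\mathsf{RL}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\sc Counting the Stabilizations Needed\\ to Pull Apart 2--spheres in 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Schneiderman and Teichner, $m$ maps of 2--spheres to a 4--manifold whose intersection invariants of orders 0 and 1 vanish can be made disjoint after sufficiently many connected sums with $S^2\times S^2$. The number of summands needed in the worst case is shown to have order of magnitude $|\pi|m^2$ when the fundamental group $\pi$ is finite and $m\geq4$. Among spheres whose order 2 obstruction can also be removed, the worst case is asymptotic to $\frac18|\pi|m^2$, with the constant coming from the Golod--Shafarevich inequality. For finitely presented, infinite, residually finite $\pi$ there is no bound, even for four spheres.

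\medskip
\noindent Mathematics Subject Classification: Primary 57K40; Secondary 57K10, 17B01.

\noindent Keywords and Phrases: stabilization, non-repeating Whitney tower, Chern--Simons invariant, Golod--Shafarevich inequality.
\end{abstract}

\section{Introduction}

We consider maps $A=A_1\amalg\dots\amalg A_m$ of $m$ 2--spheres to a smooth, connected, oriented 4--manifold $X$. Such a map \emph{can be pulled apart} if some homotopy makes the images of the $A_i$ pairwise disjoint. Schneiderman and Teichner \cite{ST} attack this problem with non-repeating Whitney towers, which present one obstruction $\lambda_n$ in each order $n\leq m-2$, beginning with Wall's intersection numbers $\lambda_0$.

Only the first two obstructions survive stabilization. Let the \emph{stabilizing number} $\sn(A)$ be the least $k$ for which $A$ can be pulled apart in $X\#k(S^2\times S^2)$. Theorem~2 of \cite{ST} says that
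$$
\sn(A)<\infty\quad\Longleftrightarrow\quad\lambda_0(A)=0=\lambda_1(A).
$$
Its proof spends new summands in every order. For simply connected $X$ one summand per generator of the obstruction groups suffices \cite[Sec.7.2]{ST}. This gives the bound $\sum_{n\geq2}\binom{m}{n+2}n!$, which is at least $(m-2)!$. For four spheres in a simply connected manifold a single summand is enough \cite[Prop.31]{ST}. No bound is given there for other fundamental groups.

\subsection*{The order of growth}
Our first result replaces the factorial bound by a quadratic one, covers all finite fundamental groups, and is optimal up to an absolute constant.

\begin{thm}\label{thm:order}
Let $\pi$ be a finite group and $m\geq4$. If $\pi_1X\cong\pi$ and $A:\amalg^mS^2\to X$ has $\lambda_0(A)=0=\lambda_1(A)$, then
$$
\sn(A)\leq|\pi|\Big(\Big\lfloor\frac{(m-1)^2}4\Big\rfloor-1\Big).
$$
For all but finitely many pairs $(\pi,m)$ there is such a map with $\sn(A)\geq|\pi|m^2/200$.
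\end{thm}

For $m=4$ and trivial $\pi$ the upper bound is the single summand just mentioned.

\subsection*{The sharp constant}
For $n\geq2$, let $s_n(\pi,m)$ be the supremum of $\sn(A)$ over all $X$ with $\pi_1X\cong\pi$ and all $A:\amalg^mS^2\to X$ admitting a non-repeating Whitney tower of order $n$. Thus $s_2\geq s_3\geq\cdots$, and $s_2$ is the supremum of all finite stabilizing numbers.

\begin{thm}\label{thm:sharp}
For every finite group $\pi$ we have $s_3(\pi,m)\leq\frac18|\pi|(m+20)^2$. The constant is best possible: for each fixed $n\geq3$,
$$
\lim_{m\to\infty}\frac{s_n(\pi,m)}{|\pi|m^2}=\frac18
$$
uniformly in $\pi$.
\end{thm}

For $n=2$ the two theorems place the ratio between $\frac18-o(1)$ and $\frac14$. We do not determine the constant in that case. The Diophantine problem which stands in the way is described in Section~\ref{sec:second}.

\subsection*{Infinite fundamental groups}
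The finiteness of $\pi$ cannot be dropped from these bounds.

\begin{thm}\label{thm:infinite}
If $\pi$ is finitely presented and has arbitrarily large finite quotients, then $s_2(\pi,m)=\infty$ for all $m\geq4$.
\end{thm}

The examples behind all three theorems lie in compact 4--manifolds with boundary.

\subsection{Stabilizations as relations in a Lie algebra}
The meridians of the spheres, with their translates under $\pi$, generate a Lie algebra on $N=|\pi|m$ generators. Each copy of $S^2\times S^2$ imposes two relations of degree at least two. In Section~\ref{sec:towers} we show that the same relations can be used again in every order of a Whitney tower. The upper bounds then come from efficient sets of quadratic relations (Section~\ref{sec:upper}). A Chern--Simons computation gives a partial converse (Section~\ref{sec:cs}), from which the lower bounds follow by counting dimensions (Section~\ref{sec:lower}). The critical number of relations is the Golod--Shafarevich threshold $N^2/4$. One stabilization supplies $2|\pi|$ relations, counting translates, and this accounts for the value $|\pi|m^2/8$.

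\subsection{Related work}
The idea of tubing Whitney disks into the spheres of a stabilization is from \cite{ST}, and our examples are variants of the manifolds $X_L$ considered there. The name ``stabilizing number'' is borrowed from Conway and Nagel \cite{CN}, who study embedded slice disks for links. The closest analogue of the upper bound in Theorem~\ref{thm:order} concerns crossing changes. Davis, Orson and Park \cite{DOP} bounded the number needed to make an $m$-component link with zero linking numbers homotopically trivial in terms of $m$ alone, and Bosman, Davis, Martin, Otto and Vance \cite{BDMOV} made this bound quadratic.

The index-shifting relations in section~\ref{sec:shift} are inspired by Wisliceny's nilpotent Lie algebras with about $N^2/4$ relations \cite{Wi}. Counting nilpotent relations by second homology goes back to Stallings \cite{Sta}, and the genericity argument in Lemma~\ref{lem:GS} is of the kind used by Anick \cite{An}. The connection between Milnor invariants and tree-level Chern--Simons theory is well known; see \cite{HM,NPQ}.

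\section{Whitney towers}\label{sec:towers}

\subsection{Non-repeating Whitney towers}
We follow \cite[Sec.2]{ST}. The surfaces $A_i$ have order 0. An intersection point has order equal to the sum of the orders of its two sheets, and a framed Whitney disk pairing points of order $n$ has order $n+1$. Each surface $W_I$ of a tower has a rooted unitrivalent tree $I$, and each intersection point has an unrooted one. Leaves are labeled from $\{1,\dots,m\}$ and edges are decorated by elements of $\pi=\pi_1X$. A tree is \emph{non-repeating} if its labels are distinct.

In a \emph{non-repeating Whitney tower $\cW$ of order $n$}, the non-repeating intersections of order less than $n$ are all paired. The signed sum of the trees of those of order $n$ is $\lambda_n(\cW)\in\Lambda_n(\pi,m)$. Here $\Lambda_n=\Lambda_n(\pi,m)$ is generated by non-repeating trees with $n+2$ leaves, modulo the antisymmetry, IHX, orientation and holonomy relations. For finite $\pi$ it is free abelian of rank $\binom m{n+2}n!\,|\pi|^{n+1}$ \cite[Lem.19]{ST}.

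A map \emph{admits} a tower if it is homotopic, rel boundary, to one supporting it. We put no condition on the normal Euler numbers of the $A_i$; deleting a small ball centered on each sphere turns it into a disk, which can always be framed. The following facts hold for spheres and disks.

\begin{itemize}
\item[(W1)] $A$ can be pulled apart if and only if it admits a non-repeating tower of order $m-1$ \cite[Thm.4]{ST}. It admits one of order 2 if and only if $\lambda_0(A)=0=\lambda_1(A)$ \cite{ST1}, \cite[Sec.2.7]{ST}.

\item[(W2)] If $A$ supports a non-repeating tower $\cW$ of order $n$ with $\lambda_n(\cW)=0$, then it admits one of order $n+1$ \cite[Thm.6]{ST}.

\item[(W3)] Any tower can be \emph{split} by finger moves, without changing the signed trees of its unpaired points. Afterwards each Whitney disk is embedded and contains at most one unpaired point or one Whitney arc in its interior. The disks belonging to an unpaired point then lie in a 4--ball thickening of its tree \cite[Lem.13]{ST2}.

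\item[(W4)] Let $\mu,\mu'$ be based meridians of $W_I,W_J$. A finger move along their basing arcs creates two intersections, paired by a clean Whitney disk $W_{(I,J)}$. A Clifford torus meets this disk once, so $[\mu,\mu']$ is one of its meridians. Iterating creates a clean Whitney disk with any prescribed decorated tree, and no new unpaired intersections \cite[Lem.26, Sec.7.1]{ST}.
\end{itemize}

\subsection{Trees and Lie brackets}
Let $\sRL=\sRL(\pi,m)=\bigoplus_{d\geq1}\sRL_d$ be the Lie ring generated by symbols $ge_i$, for $g\in\pi$ and $1\leq i\leq m$, in which a bracket is zero whenever some label $i$ occurs twice. The group $\pi$ acts on the left. A bracket is the same as a rooted tree decorated only on its leaf edges. Joining roots, and discarding repeating trees, defines a symmetric pairing
$$
\la\ ,\ \ra:\sRL_a\times\sRL_b\to\Lambda_{a+b-2},\qquad
\la g\xi,g\eta\ra=\la\xi,\eta\ra,\qquad
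\la[\xi,\eta],\zeta\ra=\la\xi,[\eta,\zeta]\ra.
$$
Every tree containing the label $i$ can be written as $\la e_i,\xi\ra$. By the Jacobi identity, every bracket is a combination of right-normed brackets with any chosen one of its letters innermost.

\subsection{Using one stabilization in every order}
Let $Z=X\#k(S^2\times S^2)$. Write $S_s,S_s'$ for the two factor spheres of the $s$th summand, oriented and based so that they intersect in $1\in\Z[\pi]$, and let $S$ be the union of these $2k$ spheres. The next lemma raises the order of a tower without losing track of how it meets $S$.

\begin{lem}\label{lem:protect}
Let $\cW\subset Z$ be a non-repeating tower of order $n$ on $A$ with $\lambda_n(\cW)=0$. Suppose that $S$ misses $A$ and meets the Whitney disks transversely at generic interior points. Then $A$ admits a non-repeating tower of order $n+1$ whose intersections with each $S_s$ and $S_s'$ have the same signs and decorated rooted trees as those of $\cW$.
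\end{lem}

\emph{Proof:}
Regard the spheres of $S$ as additional order 0 surfaces and split the tower. These spheres carry no Whitney arcs, so they do not move. Each point of $\cW\cap S$ now has its own 4--ball, which contains the Whitney disks below that point and no unpaired intersection of $\cW$. Let $P$ be the union of these balls with a thin neighborhood of $S$.

The preimage $A_i^{-1}(P)$ is a union of disjoint disks. Enlarge $P$ by a small ball around the basepoint of each $A_i$, and by neighborhoods of arcs in $A_i$ avoiding all Whitney arcs and intersection points, until each $A_i^{-1}(P)$ is a single disk. Then $P$ is a regular neighborhood of the union of $S$ with a graph. Since $Z\smallsetminus S$ is $X$ with $k$ points removed, the exterior $Z'$ of $P$ has fundamental group $\pi$.

Now $\cW\cap Z'$ is a non-repeating tower of order $n$ on $m$ properly immersed disks, and its invariant $\lambda_n$ is zero. Apply (W2) inside $Z'$, rel boundary, and glue $\cW\cap P$ back in. Every intersection of the tower inside $P$ is paired, so the result has order $n+1$.
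$\hfill\square$

\begin{defn}
A system of pairs $(u_s,v_s)\in\sRL_2\times\sRL_2$, $1\leq s\leq k$, has \emph{value} $\sum_s\la u_s,v_s\ra\in\Lambda_2$. It is \emph{complete} if
$$
\Lambda_n=\sum_s\big(\la u_s,\sRL_n\ra+\la v_s,\sRL_n\ra\big)\qquad\text{for all }n\geq2.
$$
\end{defn}

\begin{prop}\label{prop:criterion}
Let $A$ support a non-repeating tower $\cW$ of order 2. If there is a complete system of $k$ pairs with value $-\lambda_2(\cW)$, then $\sn(A)\leq k$.
\end{prop}

\emph{Proof:}
By \emph{tubing $\xi\in\sRL_n$ into $S_s$} we mean the following. Write $\xi$ as a signed sum of brackets, create a clean Whitney disk of order $n-1$ for each term by (W4), and tube each disk into its own parallel copy of $S_s$, compatibly with orientations and whiskers. This preserves framings.

Initially $\cW$ misses $S$. Tube $v_s$ into $S_s$ and $u_s$ into $S_s'$, for all $s$. The new unpaired intersections have order 2 and their trees sum to $\sum_s\la u_s,v_s\ra$, so now $\lambda_2=0$. Moreover:
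\begin{itemize}
\item[$(*)$] $S$ misses the order 0 surfaces. The signed rooted trees of the points where order 1 Whitney disks meet $S_s$ sum to $u_s$, and those for $S_s'$ sum to $v_s$.
\end{itemize}
Lemma~\ref{lem:protect} gives a tower of order 3 satisfying $(*)$.

Suppose that $\cW$ has order $n\geq3$ and satisfies $(*)$. By completeness,
$$
-\lambda_n(\cW)=\sum_s\big(\la u_s,\xi_s\ra+\la v_s,\xi_s'\ra\big)
$$
with $\xi_s,\xi_s'\in\sRL_n$. Tube $\xi_s$ into $S_s$ and $\xi_s'$ into $S_s'$. The tubed disks have order $n-1\geq2$, so $(*)$ persists and their intersections with each other have order greater than $n$. By $(*)$, all new unpaired intersections have order at least $n$, and those of order $n$ contribute the displayed sum. So $\lambda_n$ now vanishes, and Lemma~\ref{lem:protect} gives a tower of order $n+1$ satisfying $(*)$. On reaching order $m-1$ we apply (W1).
$\hfill\square$

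\section{Proofs of the upper bounds}\label{sec:upper}

In this section $\pi$ is finite.

\subsection{The upper bound in Theorem~\ref{thm:order}}
We construct a complete system with any prescribed value. Let $\Lambda_n^{z}\subset\Lambda_n$ be spanned by the trees with all labels at most $z$. Note that $\Lambda_n^3=0$ for $n\geq2$.

For each $4\leq z\leq m$, arrange the generators $ge_j$ with $2\leq j<z$ in pairs $(a_s,b_s)$, adding a zero if their number is odd. A tree with largest label $z$ has the form $\la e_z,\xi\ra$, and we can expand $\xi$ in right-normed brackets with the smallest label innermost. Hence, modulo $\Lambda_n^{z-1}$, every element of $\Lambda_n^z$ has the form
\begin{equation}\label{eq:star}
\sum_s\big(\la[e_z,a_s],\xi_s\ra+\la[e_z,b_s],\xi_s'\ra\big),
\end{equation}
where $\xi_s,\xi_s'\in\sRL_n$ involve only labels less than $z$. The pairs belonging to $z$ will be
$$
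u_s=[e_z,a_s]+\beta_s,\qquad v_s=[e_z,b_s]+\gamma_s,
$$
where $\beta_s,\gamma_s\in\sRL_2$ involve only labels less than $z$. However these are chosen, \eqref{eq:star} and induction on $z$ show that the whole system is complete.

Since $\la[e_z,a_s],[e_z,b_s]\ra=0$, the pairs belonging to $z$ have value
$$
\sum_s\big(\la[e_z,a_s],\gamma_s\ra+\la[e_z,b_s],\beta_s\ra\big)\pmod{\Lambda_2^{z-1}}.
$$
By \eqref{eq:star} this can be any element of $\Lambda_2^z/\Lambda_2^{z-1}$. Making the choices for $z=m,m-1,\dots,4$ in turn, we obtain any total value. The number of pairs is
$$
\sum_{z=4}^m\Big\lceil\frac{|\pi|(z-2)}2\Big\rceil\leq|\pi|\Big(\Big\lfloor\frac{(m-1)^2}4\Big\rfloor-1\Big),
$$
so (W1) and Proposition~\ref{prop:criterion} give the bound.
$\hfill\square$

\subsection{The upper bound in Theorem~\ref{thm:sharp}}\label{sec:shift}
A tower of order 3 is a tower of order 2 with $\lambda_2=0$, so we need a complete system with value zero.

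Put $t=\lceil m/2\rceil$. For $1\leq p\leq t$ let $x_p=e_p$ and $y_p=e_{t+p}$, where $e_{m+1}=0$. For all other $p$ let $x_p=y_p=0$. Consider the elements
\begin{equation}\label{eq:shift}
[y_p,gx_q]-[x_{p-1},gx_{q-1}],\qquad[x_p,gy_q]-[y_{p-1},gy_{q-1}]
\end{equation}
for $g\in\pi$, $1\leq p\leq t$ and $p\leq q\leq t+1$.

\begin{lem}\label{lem:shift}
For $n\geq1$, the group $\Lambda_n$ is the sum of the subgroups $\la w,\sRL_n\ra$ over the elements $w$ of \eqref{eq:shift}.
\end{lem}

\emph{Proof:}
Let $\fg$ be the quotient of $\sRL$ by the $\pi$-invariant ideal which these elements generate. The pairing descends to $\fg$ if we take its values modulo the subgroups in the statement. We must show that then $\la\fg_1,\fg_d\ra=0$ for $d\geq2$.

Let $\sX_q,\sY_q\subset\fg_1$ be spanned by the translates of $x_q$ and $y_q$, and put $\sX=\sum\sX_q$ and $\sY=\sum\sY_q$. The relations give $\fg_2=[\sX,\sY]$ and
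\begin{equation}\label{eq:drop}
[\sX_q,\sY_p]\subset[\sX_{q-1},\sX_{p-1}]\ \text{ if }p\leq q,\qquad
[\sX_q,\sY_p]\subset[\sY_{q-1},\sY_{p-1}]\ \text{ if }p\geq q.
\end{equation}

We first claim that $\fg_d=[\sY,\fg_{d-1}]$ for all $d\geq2$. This holds for $d=2$. Assuming it for $d$, we prove $[\sX_q,\fg_d]\subset[\sY,\fg_d]$ by induction on $q$, starting from $\sX_0=0$. For $x\in\sX_q$, $y\in\sY_p$ and $\xi\in\fg_{d-1}$ we have
$$
[x,[y,\xi]]=[y,[x,\xi]]+[[x,y],\xi].
$$
By \eqref{eq:drop} and the Jacobi identity, the last term lies in $\sum_{j<q}[\sX_j,\fg_d]+[\sY,\fg_d]$. This proves the claim. By symmetry, also $\fg_d=[\sX,\fg_{d-1}]$.

Now we prove $\la\sX_q+\sY_q,\fg_d\ra=0$ by induction on $q$. By the claim, $\la\sX_q,\fg_d\ra$ is spanned by elements $\la x,[y,\xi]\ra=\la[x,y],\xi\ra$. By \eqref{eq:drop} these lie in $\la\sX_{q-1}+\sY_{q-1},\fg_d\ra=0$. The argument for $\sY_q$ is symmetric.
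$\hfill\square$

\medskip
It remains to arrange the elements \eqref{eq:shift} in pairs with total value zero. Fix $p$ and $g$, and consider the first family; the second is treated in the same way. Put
$$
l=\Big\lceil\frac{t+1-p}2\Big\rceil,\qquad z_j=gx_{p+l+j},\qquad w_j=[y_p,z_j]-[x_{p-1},z_{j-1}].
$$
The elements in question are among $w_{-l},\dots,w_l$. Write $f(i,j)=\la[y_p,z_i],[x_{p-1},z_j]\ra$. The vanishing of repeating trees and the Jacobi identity give, respectively,
\begin{align*}
\la w_j,w_{-j}\ra&=-f(j,-j-1)-f(-j,j-1),\\
f(i,j)-f(j,i)&=\la[y_p,x_{p-1}],[z_i,z_j]\ra.
\end{align*}
Therefore
\begin{multline*}
\sum_{j=1}^l(-1)^j\la w_j,w_{-j}\ra=f(-1,0)-(-1)^lf(l,-l-1)\\
-\Big\la[y_p,x_{p-1}],\ \sum_{j=1}^{l-1}(-1)^j[z_j,z_{-j-1}]\Big\ra.
\end{multline*}
Take the $l$ pairs $(w_j,(-1)^jw_{-j})$, the pair $(w_0,0)$, and three further pairs canceling the three terms on the right. These $l+4$ pairs have value zero.

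Doing this for all $p$ and $g$, and for both families, gives a system of value zero which is complete by Lemma~\ref{lem:shift}. The number of pairs is at most
$$
|\pi|\sum_{p=1}^t(t+10-p)=\tfrac12|\pi|\,t(t+19)\leq\tfrac18|\pi|(m+20)^2.
$$
Proposition~\ref{prop:criterion} gives the bound.
$\hfill\square$

\section{Chern--Simons invariants and stabilizations}\label{sec:cs}

Fix a finite presentation of a group $\pi$, with generators $c_j$ and $\rho$ relators, and fix a finite quotient $\pi\to Q$. From now on
$$
\fl=\sRL(Q,m)\otimes\R,\qquad\Lambda_n=\Lambda_n(Q,m)\otimes\R.
$$
The lattice $\Lambda_n(Q,m)$ consists of the \emph{integral} elements of $\Lambda_n$. This section proves the following partial converse to Proposition~\ref{prop:criterion}.

\begin{prop}\label{prop:cs}
For $n\geq2$ and each integral $T\in\Lambda_n$ there are a compact 4--manifold $X_T$ with fundamental group $\pi$ and a map $A_T:\amalg^mS^2\to X_T$ with these properties.
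\begin{enumerate}
\item $A_T$ admits a non-repeating Whitney tower of order $n$.
\item If $2\sn(A_T)+m+\rho\leq h$, then $T$ is the order $n$ component of a sum $\sum_{s=1}^h\la r_s,r_s'\ra$, where $r_s\in\fl_{\geq2}$ and the $r_s'$ lie in the $Q$-invariant ideal generated by $r_1,\dots,r_h$.
\end{enumerate}
\end{prop}

\subsection{The examples}
Write $T=\sum_i\la e_i,\xi_i\ra$, where $\xi_i$ is a signed sum of brackets with $n+1$ distinct labels, all greater than $i$. Let $\Phi$ be the free group on $\mu_1,\dots,\mu_m$ and the $c_j$. Convert $\xi_i$ to a word $w_i\in\Phi$ by replacing sums with products, brackets with commutators, and each letter $ge_l$ with the conjugate of $\mu_l$ by a word in the $c_j$ representing $g$.

By Artin's combing there is a pure braid, with one strand for each generator of $\Phi$, whose $c_j$-strands form a trivial braid and whose $i$th longitude $\ell_i\in\Phi$ becomes $w_i$ on setting $\mu_1=\dots=\mu_i=1$. Each commutator in $w_i$ involves $n+1$ labels other than $i$. Consequently:
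\begin{itemize}
\item[$(\dagger)$] The $c_j$-strands together with at most $n+1$ of the other strands always form a trivial braid.
\end{itemize}

Let $L\cup C$ be the closure of the braid, with $C$ the unlink formed by the $c_j$-strands. Regard $C$ as the dotted circles of a 1--handlebody $B$, and attach 0-framed 2--handles to $B$ along $L$. The resulting boundary $M'$ is the 0-surgery on $L\cup C$. Obtain $X_T$ by attaching $\rho$ more 2--handles, along curves in $M'$ representing the relators as words in the $c_j$. Each $L_i$ is null-homotopic in $B$, so $\pi_1X_T\cong\pi$. The $i$th sphere of $A_T$ is the core of the handle on $L_i$ together with an immersed disk $D_i\subset B$.

To prove the first property we choose $D_m,D_{m-1},\dots,D_1$ in turn. Suppose that $D_{i+1},\dots,D_m$ support a non-repeating tower of order $n$. In its complement $L_i$ is freely homotopic to $w_i$, a product of commutators of $n+1$ meridians each. After the finger moves of (W4), each such commutator is a meridian of a Whitney disk of order $n$. So $L_i$ bounds an immersed disk $D_i$ meeting the tower only in Whitney disks of order $n$, and adding $D_i$ again gives a non-repeating tower of order $n$.

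\subsection{The invariant of the boundary}
All manifolds below carry the $Q$-cover induced by $\pi\to Q$, denoted by a tilde. For a $Q$-invariant ideal $R\subset\fl$, a form with values in $\fl/R$ means an equivariant form on this cover. A 1-form $\alpha$ has curvature $F=d\alpha+\frac12[\alpha,\alpha]$, and subscripts on $\alpha$ and $F$ indicate homogeneous components in $\fl$. Put $G_R=\exp(\fl/R)\rtimes Q$.

The nilpotent group $\exp(\fl/R)$ is contractible. So every lift $\pi_1\to G_R$ of the homomorphism to $Q$ is the holonomy of a flat $\fl/R$-valued form, unique up to gauge transformations. Gauge transformations are exponentials of 0-forms, so they extend from submanifolds and lift from quotients of $\fl$. Hence a flat form extends, or lifts, to a flat form whenever its holonomy does.

For an $\fl$-valued 1-form on a closed oriented 3--manifold, the Chern--Simons integral \cite{CS} is
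$$
\cs(\alpha)=\int\la\alpha,d\alpha\ra+\tfrac13\la\alpha,[\alpha,\alpha]\ra\ \in\ \bigoplus_j\Lambda_j.
$$
Its first variation is $2\int\la\dot\alpha,F\ra$. On a 4--manifold the integrand has exterior derivative $\la F,F\ra$.

Define $\phi:\Phi\to\exp(\fl)\rtimes Q$ by sending $\mu_i$ to $\exp e_i$ and $c_j$ to its class in $Q$. The component of $\log\phi(\ell_i)$ with a given set of labels can be computed after deleting the strands of $L$ outside that set, other than the $i$th. So $(\dagger)$ gives $\log\phi(\ell_i)\in\fl_{>n}$. In the same way, $\phi$ takes the longitudes of $C$ into $\exp\fl_{>n+1}$.

It follows that $\phi$ is defined modulo $\fl_{>n}$ on $\pi_1M'$. It is also defined modulo $\fl_{>n+1}$ on the complement of the surgery tori of $L$, whose group has as relators the $[\mu_i,\ell_i]$ and the longitudes of $C$. Choose an $\fl$-valued form $\alpha$ on $M'$ which is flat modulo $\fl_{>n}$, and flat modulo $\fl_{>n+1}$ outside these solid tori, with holonomy $\phi$.

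Since $\phi$ kills the relators of $\pi$, the form $\alpha$ extends over the cobordism from $M'$ to $M=\partial X_T$, remaining flat modulo $\fl_{>n}$.

\begin{lem}\label{lem:boundary}
The order $n$ component of $\cs(\alpha|_M)$ is $\pm2T$.
\end{lem}

\emph{Proof:}
On the cobordism $\la F,F\ra$ has order at least $2n$, so by Stokes' theorem we may compute on $M'$. Let $\pr_i$ be the projection onto the brackets, or trees, which contain the label $i$. Rescaling the generators with label $i$ is an automorphism, and differentiating it gives
$$
\pr_i\cs(\alpha)=2\int_{M'}\la\pr_i\alpha,F\ra.
$$
As $F$ takes values in $\fl_{>n}$, the order $n$ component of the right side is $2\int\la\pr_i\alpha_1,F_{n+1}\ra$. Both forms here are closed, and $F_{n+1}$ is supported in the surgery tori of $L$.

In the $j$th torus, $\alpha_1$ integrates to $e_j$ over the core. The curvature is central modulo $\fl_{>n+1}$, so $F_{n+1}$ integrates to $(\log\phi(\ell_j))_{n+1}$ over a meridian disk. The order $n$ component is therefore $\pm2\la e_i,(\log\phi(\ell_i))_{n+1}\ra$, with a sign independent of $i$. Its part with smallest label $i$ is $\pm2\la e_i,\xi_i\ra$. Now sum over $i$.
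$\hfill\square$

\subsection{Extending over the exterior of the spheres}
Suppose that $A_T$ is homotopic in $Z=X_T\#k(S^2\times S^2)$ to disjoint generic immersions $A_i$, and that $2k+m+\rho\leq h$. Let $\nu_i$ be disjoint regular neighborhoods of the $A_i$, and let $E$ be their exterior. Let $I_i\subset\fl$ be the ideal generated by the $ge_i$. Then
$$
[I_i,I_i]=0\qquad\text{and}\qquad\la I_i,I_i\ra=0.
$$

\begin{lem}\label{lem:extend}
There are $r_1,\dots,r_h\in\fl_{\geq2}$ with the following property. If $R$ is the $Q$-invariant ideal generated by them and $\fl_{>n}$, then the holonomy on $M$ extends to a homomorphism $\pi_1E\to G_R$ over $Q$ which takes the meridians of $A_i$ into the image of $\exp I_i$.
\end{lem}

\emph{Proof:}
We use real coefficients, so that all $Q$-modules are semisimple. The module $H_2(\tilde Z,\tilde M)$ is generated by lifts of the $m+\rho$ cocores of $X_T$ and of the $2k$ factor spheres. Orient and lift $A_i$ so that it has intersection number $+1$ with the lifted cocore bounded by $\mu_i$. Then
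\begin{equation}\label{eq:linking}
\int_{\partial\Sigma}\alpha_1=\sum_{g,i}(\Sigma\cdot g\tilde A_i)\,ge_i\qquad\text{for all }\Sigma\in H_2(\tilde Z,\tilde M).
\end{equation}
Indeed, this can be checked on the generators using the original map $A_T$. Both sides equal $e_i$ on the cocore bounded by $\mu_i$, and both vanish on the relator cocores and the factor spheres.

\textsc{Step 1:} Let $E^+$ be the union of $E$ with one meridian disk $\Delta_i$ for each $A_i$, lifted so that $\tilde\Delta_i\cdot\tilde A_i=1$. Triangulate $E$ with $M$ and the $\partial\Delta_i$ as subcomplexes, and put $C_*=C_*(\tilde E^+,\tilde M)$. Orient the cells and choose their initial vertices equivariantly.

Label the edges of $\tilde E$ equivariantly by elements of $\exp(\fl/\fl_{>n})$, using the parallel transport of $\alpha$ for the edges in $\tilde M$. For a 2--cell $\sigma$ let $\delta(\sigma)$ be the logarithm of the product of the labels around $\partial\sigma$, minus $ge_i$ in case $\sigma=g\tilde\Delta_i$. This defines an equivariant linear map $\delta:C_2\to\fl/\fl_{>n}$.

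Choose an invariant complement $\cB$ to the cycles in $C_2$. Let $\kappa:C_1\to\fl_j$ be equivariant and linear. Multiplying the labels by $\exp\kappa$ changes $\delta$ by $\kappa\circ\partial$ plus terms of degree greater than $j$. Since $\partial$ is a split injection on $\cB$, we can use $j=1,\dots,n$ in turn to arrange that $\delta|_\cB=0$. The degree one component of $\delta$ also vanishes on cycles, by \eqref{eq:linking}, so it is zero.

Let $R\subset\fl_{\geq2}$ be the ideal generated by $\fl_{>n}$ and the values of $\delta$. Modulo $R$ the labels define a homomorphism $\pi_1E\to G_R$ as required. It remains to count the generators of $R$.

\textsc{Step 2:} Put $R'=[\fl,R]+\fl_{>n}$. Modulo $R'$ the values of $\delta$ are central. So for any disk mapped cellularly to $\tilde E$, the product of the labels around its boundary is the exponential of $\delta$ of the disk. In particular $\delta$ vanishes modulo $R'$ on the boundaries of 3--cells. As $\delta|_\cB=0$, it induces an equivariant surjection
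$$
\bar\delta:H_2(\tilde E^+,\tilde M)\to R/R'.
$$
On a lift of the Clifford torus at a double point of $A_i$, the map $\bar\delta$ gives the logarithm of the commutator of the labels of two meridians. Both labels lie in $\exp(I_i+R)$, so they commute modulo $R'$. Thus $\bar\delta$ kills the Clifford tori.

\textsc{Step 3:} The kernel of $H_2(\tilde E^+,\tilde M)\to H_2(\tilde Z,\tilde M)$ is the image of $H_3(\tilde Z,\tilde E^+)$. The lifted meridian disks are independent in $H_2(\tilde Z,\tilde E)$, so $H_3(\tilde Z,\tilde E^+)$ is a quotient of
$$
H_3(\tilde Z,\tilde E)\cong\bigoplus_iH^1(\tilde\nu_i).
$$
This group is spanned by the classes which count sheet changes at a single double point. They are dual to the cones on the Clifford tori, so the Clifford tori span the kernel in question.

Hence $R/R'$ is a subquotient of $H_2(\tilde Z,\tilde M)$, and by semisimplicity it is generated over $\R[Q]$ by $h$ elements. Since $\fl$ is nilpotent, lifts $r_1,\dots,r_h$ of these generate $R$ as an invariant ideal modulo $\fl_{>n}$.
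$\hfill\square$

\subsection{Proof of Proposition~\ref{prop:cs}}
Only the second property remains. By Lemma~\ref{lem:extend}, the reduction of $\alpha|_M$ modulo $R$ extends to a flat $\fl/R$-valued form $\alpha^E$ on a neighborhood of $E$.

The map $\pi_1\partial\nu_i\to\pi_1\nu_i$ is onto, with kernel normally generated by a meridian. So the reduction of $\alpha^E$ modulo $I_i$ extends to a flat form over $\nu_i$. The group $\pi_1\nu_i$ is free, because $A_i$ is a sphere. This extension therefore lifts to a flat $\fl/I_i$-valued form $\alpha^i$ on a neighborhood of $\nu_i$.

Where both are defined, $\alpha^E$ and $\alpha^i$ agree modulo $R+I_i$, so they have a common lift to $\fl$. A partition of unity now extends $\alpha|_M$ to an $\fl$-valued form on $Z$ which reduces to $\alpha^E$ on $E$ and to $\alpha^i$ on $\nu_i$. Its curvature takes values in $R$ on $E$ and in $I_i$ on $\nu_i$. As $\la I_i,I_i\ra=0$, we get
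$$
\cs(\alpha|_M)=\int_Z\la F,F\ra\in\la R,R\ra.
$$

Let $R_0$ be the invariant ideal generated by the $r_s$, so that $R=R_0+\fl_{>n}$. Elements of $\la\fl_{>n},R\ra$ have order greater than $n$, since $R\subset\fl_{\geq2}$. Invariance of the pairing gives $\la R_0,R_0\ra=\sum_s\la r_s,R_0\ra$. The second property now follows from Lemma~\ref{lem:boundary}.
$\hfill\square$

\section{Proofs of the lower bounds}\label{sec:lower}

We keep the notation of Section~\ref{sec:cs}. If a polynomial map from a real vector space to $\Lambda_n$ has nowhere surjective derivative, then its image lies in a proper algebraic subset, and so misses some integral $T$. We apply this to the sums in Proposition~\ref{prop:cs}. For uniformity in $\pi$ we need a bound on $\rho$, and the following elementary one is enough.

\begin{lem}\label{lem:relators}
The least number $\rho(\pi)$ of relators in a presentation of a finite group $\pi$ satisfies $\rho(\pi)\leq2|\pi|$, and $\rho(\pi)/|\pi|\to0$ as $|\pi|\to\infty$.
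\end{lem}

\emph{Proof:}
For $\pi\neq1$ let $H$ be a proper subgroup of largest order, and let $j$ be its index. Then $\pi$ is a quotient of $H*\Z$. By the Kurosh theorem, the preimage of $H$ is a free product of a free group of rank at most $j$ with at most $j$ groups isomorphic to subgroups of $H$. So it has at most $j(1+\log_2|H|)$ generators. Equating each of them with its image in $H$ presents $\pi$, whence
$$
\frac{\rho(\pi)}{|\pi|}\leq\frac12\cdot\frac{\rho(H)}{|H|}+\frac{1+\log_2|H|}{|H|}.
$$
The last term is at most 1, which gives the first claim by induction. Groups of prime order have $\rho=1$, and for the others Sylow's theorem shows that $|H|\to\infty$ as $|\pi|\to\infty$. So the upper limit of $\rho(\pi)/|\pi|$ is at most half of itself.
$\hfill\square$

\subsection{Proof of Theorem~\ref{thm:infinite} and of the lower bound in Theorem~\ref{thm:order}}
Take $n=2$. The order 2 component of the sum in Proposition~\ref{prop:cs} depends on $2h\dim\fl_2=2h\binom m2|Q|^2$ real parameters, while $\dim\Lambda_2=2\binom m4|Q|^3$. So some integral $T$ is missed whenever $h<(m-2)(m-3)|Q|/12$. Using the largest such $h$ we find $T$ with
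$$
\sn(A_T)\geq\frac{(m-2)(m-3)}{24}\,|Q|-\frac{m+\rho}2.
$$
For fixed $\pi$ and $m\geq4$ the right side tends to infinity with $|Q|$. This proves Theorem~\ref{thm:infinite}.

For finite $\pi$ take $Q=\pi$ and $\rho=\rho(\pi)$. The first term is at least $|\pi|m^2/192$. By Lemma~\ref{lem:relators} the second is $o(|\pi|m^2)$ as $|\pi|+m\to\infty$. This completes the proof of Theorem~\ref{thm:order}.
$\hfill\square$

\subsection{A Golod--Shafarevich estimate for trees}
The sharp constant is detected by trees of high order. Put $N=m|Q|$. Fix $0<\theta<\frac12$, and set
$$
m'=\lfloor\theta m\rfloor,\qquad h=m'(m-m')|Q|.
$$

\begin{lem}\label{lem:GS}
For every sufficiently large $n$ there are $c>0$ and $m_0$, independent of $Q$, such that for $m\geq m_0$ and all $u_1,\dots,u_h\in\fl_2$ the subspace $\sum_s\la u_s,\fl_n\ra$ has codimension at least $cmN^{n+1}$ in $\Lambda_n$.
\end{lem}

\emph{Proof:}
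Put $d=n+2$. Implied constants will depend only on $d$. Let $\sL$ be the free Lie algebra on $V=\fl_1$. Let $\cT$ be the space of trees with $d$ leaves labeled multilinearly by $V$, modulo antisymmetry and IHX, with repeats allowed. A subscript $Q$ denotes coinvariants, which is an exact functor here.

The space $\Lambda_n$ is the quotient of $\cT_Q$ by the repeating trees, and these span a subspace of dimension $O(N^{d-1})$. So it suffices to bound from below the codimension of $\sum_s\la u_s,\sL_n\ra$ in $\cT_Q$, for $u_s\in\sL_2$. This codimension is smallest for generic $u_s$, and we assume that they are generic. Let $U$ be the $Q$-module they generate, let $J$ be the ideal generated by $U$, and put $\fg=\sL/J$.

\textsc{Step 1:} Summing over all choices of a leaf as root defines a map $\eta:\cT\to V\otimes\sL_{d-1}$. Its image is the kernel of the bracket $V\otimes\sL_{d-1}\to\sL_d$ \cite[Thm.1]{Le}. Since $J_d=[V,J_{d-1}]$, the map $\eta$ induces a surjection from $\cT$ onto the kernel of $V\otimes\fg_{d-1}\to\fg_d$.

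If $u=\sum[x,y]\in U$, this surjection sends $\la u,\xi\ra$ to $\sum\big(x\otimes[y,\xi]-y\otimes[x,\xi]\big)$, because the other choices of root give terms in $V\otimes J$. This expression depends only on the class of $\xi$ in $\fg_{d-2}$. Now pass to coinvariants. As $V$ is free of rank $m$ over $\R[Q]$, the codimension is at least
\begin{equation}\label{eq:euler}
m\dim\fg_{d-1}-\dim(\fg_d)_Q-h\dim\fg_{d-2}.
\end{equation}

\textsc{Step 2:} Compare $\fg$ with the algebra $\fg^0$ given by the $h$ special relations $[e_i,ge_j]$, for $i\leq m'<j$ and $g\in Q$. This is the direct product of free Lie algebras on $a=(m-m')|Q|$ and $b=m'|Q|$ generators. Note that $a+b=N$ and $ab=h|Q|$. By genericity,
$$
\dim\fg_j\leq\dim\fg^0_j\quad(j\leq d),\qquad\dim(\fg_d)_Q\leq\dim(\fg^0_d)_Q.
$$

The enveloping algebra of $\fg$ has $N$ generators and $ab$ quadratic relations. The Golod--Shafarevich inequality \cite{GS} says that its Hilbert series satisfies $H(t)(1-Nt+abt^2)\geq1$ coefficientwise. Hence $H(t)\geq(1-at)^{-1}(1-bt)^{-1}$, which is the corresponding series for $\fg^0$. On the other hand $H(t)=\prod_j(1-t^j)^{-\dim\fg_j}$. It follows that $\dim\fg_j=\dim\fg_j^0$ for all $j\leq d$.

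\textsc{Step 3:} Witt's formula gives $\dim\fg_j^0=(a^j+b^j)/j+O(N^{j-1})$. The non-repeating part of $\fg^0_d$ is a free $\R[Q]$-module, and counting it gives
$$
\dim(\fg_d^0)_Q=\frac{a^d+b^d}{d\,|Q|}+O(N^{d-1}).
$$
So \eqref{eq:euler} is at least
$$
\frac1{|Q|}\left(\frac{a^d+b^d}{d(d-1)}-\frac{a^{d-1}b+ab^{d-1}}{(d-1)(d-2)}\right)-O(N^{d-1}).
$$
As $m\to\infty$ we have $a/N\to1-\theta$ and $b/N\to\theta$, uniformly in $Q$. Because $\theta<1-\theta$, the expression in parentheses divided by $N^d$ has a positive limit once $d$ is large. Finally $N^d/|Q|=mN^{d-1}$, which dominates the error terms.
$\hfill\square$

\subsection{Proof of the lower bound in Theorem~\ref{thm:sharp}}
Since $s_n$ is non-increasing in $n$, we may assume that $n\geq3$ is as large as Lemma~\ref{lem:GS} requires. The order $n$ component of the sum in Proposition~\ref{prop:cs} is
$$
\sum_{s=1}^h\sum_{j=2}^n\la r_{s,j},r'_{s,n+2-j}\ra,
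$$
where second subscripts denote degrees. Put $u_s=r_{s,2}$. Each $r'_{s,2}$ lies in the $Q$-module generated by $u_1,\dots,u_h$. So the terms with $j=2$ and those with $j=n$ all lie in $\sum_s\la u_s,\fl_n\ra$, and the sum has the form
$$
\sum_s\la u_s,\zeta_s\ra+\sum_s\sum_{j=3}^{n-1}\la r_{s,j},r'_{s,n+2-j}\ra,\qquad\zeta_s\in\fl_n.
$$

Regard this as a polynomial map of all the variables shown. By Lemma~\ref{lem:GS}, its derivatives in the $\zeta_s$ span a subspace of codimension at least $cmN^{n+1}$. The other variables have degree at most $n-1$, so they range over a space of dimension $O(hN^{n-1})=O(N^{n+1})$. Thus, once $m$ exceeds a bound independent of $Q$, the derivative is nowhere surjective and some integral $T$ is missed. For this $T$, Proposition~\ref{prop:cs} gives
$$
2\sn(A_T)>m'(m-m')|Q|-m-\rho.
$$
Take $Q=\pi$ and $\rho\leq2|\pi|$. Then $s_n(\pi,m)\geq\big(\frac12\theta(1-\theta)-o(1)\big)|\pi|m^2$, uniformly in $\pi$. Since $\theta<\frac12$ was arbitrary, this and section~\ref{sec:shift} prove Theorem~\ref{thm:sharp}.
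$\hfill\square$

\section{Second order intersections}\label{sec:second}

We close with the case left open in the introduction. Suppose that $\pi$ is finite and $A$ supports a non-repeating tower $\cW$ of order 2. If $\lambda_2(\cW)$ is a sum of $r$ terms $\la u,v\ra$ with $u,v\in\sRL_2$, then adding $r$ pairs to the system of section~\ref{sec:shift} gives
$$
\sn(A)\leq r+\tfrac18|\pi|(m+20)^2.
$$
So the constant $\frac18$ persists as long as $r=o(|\pi|m^2)$.

With real coefficients no extra pairs are needed at all. Completeness in order 2 says that the value map $(u_s,v_s)_s\mapsto\sum_s\la u_s,v_s\ra$ is a submersion at the system of section~\ref{sec:shift}, where its value is zero. Completeness over $\R$ is an open condition and is preserved by scaling. Hence every element of $\Lambda_2(\pi,m)\otimes\R$ is the value of a complete real system of at most $\frac18|\pi|(m+20)^2$ pairs.

Is every element of $\Lambda_2(\pi,m)$ the value of a complete \emph{integral} system of $(\frac18+o(1))|\pi|m^2$ pairs? By Proposition~\ref{prop:criterion}, a positive answer would extend the limit in Theorem~\ref{thm:sharp} to $n=2$.

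\end{document}
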